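\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prophet}{\operatorname{Prophet}}
\newcommand{\eaopt}{\operatorname{ExAnteOpt}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bt}{\boldsymbol{t}}

\title{Tight Ratios for Item Pricing in\\ Multi-Unit Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

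\begin{abstract}
A seller with at least $k$ copies of each item posts item prices to independent, fractionally subadditive (XOS) buyers. For every $k$, we determine the fraction of the optimal welfare that two kinds of pricing can guarantee.

In {\em supply-based pricing}, the price of an item depends only on how many of its copies have been sold. Chawla, Dang, Huang and Wang proved a guarantee of $1-(k/(k+1))^k$, and Huang recently proved an upper bound of $2\sqrt2-2$. We show that $1-(k/(k+1))^k$ is the exact ratio, even for a seller who knows the value distributions in full. For {\em dynamic pricing}, we improve the known guarantee of $1-O(\sqrt{\log k/k})$ to the optimal single-item constant $\gamma_k^*=1-\Theta(1/\sqrt k)$, and we show that no online mechanism does better. Both ratios are exact against the prophet as well as against the ex-ante relaxation. Our construction also lowers the upper bound for max-min greedy matching from $2/3$ to $1-1/e$.
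\end{abstract}

\section{Introduction}

Consider a garden center that stocks many kinds of plants, with at least $k$ of each kind. Customers arrive one at a time and buy the bundle they like best at the posted prices. The owner knows the distributions of their values and wants the total value of the sales to be close to the optimum in hindsight. If the values are fractionally subadditive (XOS), fixed prices secure half of this optimum \cite{FGL}. How much more can the owner secure by letting the prices move?

\citet{CDHW} studied two ways of moving them. A {\em supply-based} pricing commits in advance to a price for each copy of each item. They showed that it can guarantee
\[
\rho_k:=1-\Big(\frac{k}{k+1}\Big)^k ,
\]
which tends to $1-1/e$. A {\em dynamic} pricing may react to the whole history and to the identity of the arriving buyer. They showed that it can guarantee $1-O(\sqrt{\log k/k})$, while online allocation without item prices can guarantee $1-1/\sqrt{k+3}$. In this paper we find {\bf the exact competitive ratio of both kinds of pricing, for every $k$}.

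\paragraph{What knowing the distributions is worth.} The prices that achieve $\rho_k$ use one number per item, its contribution to the optimal welfare. \citet{CDHW} proved that $\rho_k$ is optimal for a seller who knows only these numbers. Their argument chooses the distributions after the prices, so it does not constrain a seller who knows the distributions.

\citet{Huang} showed that such a seller can do better when buyers have unit demand and ties have probability zero: the guarantee approaches $e/(e+1)\approx0.731$ as the supply and the number of price levels grow. The same paper shows that nondecreasing price schedules, even randomized ones, cannot beat $2\sqrt2-2\approx0.828$, and that static prices cannot beat $1/2$. For XOS buyers and large $k$, this left the supply-based ratio between $0.632$ and $0.828$.

\medskip\noindent
Our results are as follows.
\begin{enumerate}
\item For XOS buyers, the ratio of supply-based pricing is exactly $\rho_k$. This holds for arbitrary deterministic schedules, as in \cite{CDHW}. It also holds for randomized nondecreasing schedules facing an order that does not depend on the realized prices, as in \cite{Huang}. Full knowledge of the distributions therefore gives no worst-case advantage. (Section~\ref{sec:supply})
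\item For XOS buyers, the ratio of dynamic item pricing is exactly $\gamma_k^*$, the tight single-item ex-ante ratio of \citet{JMZ}. Our prices are deterministic and allow arbitrary tie-breaking and an adaptive arrival order. No online mechanism beats $\gamma_k^*$, even against the prophet. (Section~\ref{sec:dynamic})
\item For unit-demand buyers who break ties by a fixed ranking of the items, supply-based pricing cannot beat $1-1/e$ for any $k$. The case $k=1$ gives a new upper bound for max-min greedy matching. (Section~\ref{sec:unit})
\end{enumerate}
We do not close Huang's gap for unit-demand buyers without ties. Our first result also does not cover schedules that are both randomized and non-monotone when the order must be chosen before the prices are drawn.

\subsection{Technical challenges and contributions}

The classical obstacle at $1-1/e$ is the triangular graph of \citet{KVV}, in which early buyers use up items that late buyers need. A seller who knows this graph defeats it by slightly discounting the items that only early buyers want. We need one instance that contains so many triangular structures that no pricing helps in a typical one.

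We label items by $a$-subsets of a ground set and buyers by slightly larger $b$-subsets. A buyer wants the items whose labels her set contains. For any element $t$, only buyers containing $t$ want labels containing $t$, so sending these buyers first is one step of a triangular construction. The main step of our proof shows that for a random $t$ these buyers can be made to avoid the labels containing $t$, however the labels are ranked. It rests on a convexity property of entropy along chains of sets.

This argument gives $1-1/e$, which exceeds $\rho_k$. To reach $\rho_k$, we replace each label by a large block of items and let each buyer want a random subset of the block. The buyer then responds only to an average over the block, and each item receives a Poisson number of requests. Random requests would also hurt the prophet. We therefore give the buyers additional {\em hidden} clauses that pack perfectly in hindsight but are useless online.

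For dynamic pricing, we price each item at its marginal value in a single-item dynamic program. The sum of these programs' values is a potential, and its expected decrease is at most the expected value that each buyer obtains. An exchange argument removes the need to know the arrival order.

\subsection{Further related work}

The single-item problem with $k$ copies has been studied for static prices \cite{HKS,CDL} and for adaptive ones \cite{Alaei,JMZ}. Prices derived from per-item dynamic programs are due to \citet{WTB}, who used them for matching with Poisson arrivals. Our dynamic pricing adapts their idea to XOS buyers and unknown orders. The number $\rho_k$ is also the optimal deterministic ratio for online matching with capacity $k$ \cite{KP}, where the graph is unknown to the algorithm.

Max-min greedy matching was studied by \citet{EFF}, who proved a lower bound of $0.51$. To our knowledge, the best previous upper bound was $2/3$ \cite{CEFF}.

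Three of our tools have antecedents elsewhere. Hiding a triangular structure along random coordinates is familiar from streaming lower bounds for matching \cite{GKK,Kapralov}. The hidden clauses follow the random-partition constructions used in communication lower bounds for auctions \cite{Nisan,DNS}. Lemma~\ref{lem:couple} is a form of displacement convexity of entropy along Schr\"odinger bridges \cite{GRST,Leonard,Samson}, and we prove the version we need directly.

\section{Preliminaries}

\subsection{Instances and benchmarks}

There are $m$ items and $n$ buyers. Item $j$ has $k_j\ge k$ copies, and a buyer can take at most one of them. Buyer $i$ draws a valuation $v_i\sim\D_i$ independently. Each valuation is XOS: it is the maximum of a family of nonnegative additive functions, called {\em clauses}. We write $a^{v,S}$ for a clause of $v$ that attains $v(S)$.

The benchmark $\prophet$ is the expected optimal welfare in hindsight. An {\em ex-ante solution} gives each buyer $i$ a random set $S_i$ that depends only on $v_i$ and private randomness, subject to $\sum_i\pr[j\in S_i]\le k_j$ for all $j$. The benchmark $\eaopt$ is the optimal value of $\sum_i\E[v_i(S_i)]$ over such solutions. Clearly $\prophet\le\eaopt$.

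\subsection{Sequential pricing and the performance metric}

A {\em supply-based pricing} fixes a schedule $p_j=(p_{j,1},\dots,p_{j,k_j})$ of prices in $[0,\infty]$ for each item. After $c$ sales, item $j$ costs $p_{j,c+1}$. The pricing is {\em monotone} if all schedules are nondecreasing. A {\em dynamic pricing} posts item prices that may depend on the history and on the identity of the arriving buyer, but not on her valuation.

Each buyer takes a utility-maximizing bundle. She never takes an item that adds nothing to her value, a convention that matters only at price zero. Except in Section~\ref{sec:unit}, other ties may be broken by any rule that depends on her valuation and the history.

An order is {\em fixed} if it is chosen before the valuations are drawn. It is {\em adaptive} if each next buyer is chosen from the history so far.\footnote{The model in \cite{CDHW} also lets the order depend on valuations not yet revealed. The guarantees proved there, like ours, use that the state a buyer meets is independent of her valuation. Our impossibility results use fixed orders, so they apply to every stronger adversary.} The {\em competitive ratio} of a class of mechanisms is the infimum over instances of the best fraction of the benchmark that a mechanism in the class obtains in every fixed order. The mechanism may depend on the instance.

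\begin{theorem}[{\cite[Theorem 1]{CDHW}}]\label{thm:cdhw}
Every instance has a deterministic monotone supply-based pricing whose expected welfare in every fixed order is at least $\rho_k\cdot\eaopt$.
\end{theorem}

Consider next one item with $k$ copies and a fixed order, in which buyer $i$ has value $w_i$ with probability $\pi_i$ and value zero otherwise. Let $\gamma_k^*$ be the infimum, over all such instances with $\sum_i\pi_i\le k$, of the optimal online welfare divided by $\sum_i\pi_iw_i$. \citet{JMZ} determined this constant. It is increasing in $k$, takes the values $0.5,\ 0.6148,\ 0.6741$ (rounded) for $k=1,2,3$, exceeds $1-1/\sqrt{k+3}$ for $k>1$, and equals $1-\Theta(1/\sqrt k)$.

\subsection{Hidden clauses}

Both of our XOS constructions use the following device. Take a group of $g$ buyers and a finite multiset $\Omega$ of subsets of the group, each of size at most $k$. Let $\pi_i$ be the fraction of these subsets that contain $i$. For an integer $H$, put
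\[
J=\Omega^H,\qquad D=|J|,\qquad B_{i,h}=\{\omega\in J: i\in\omega_h\}.
\]
For each $h\in[H]$, the sets $B_{i,h}$ have sizes $\pi_iD$ and cover each $\omega$ at most $k$ times. Each buyer {\em holds} each index $h$ independently with probability $\lambda=H^{-1/(2g)}$.

\begin{lemma}\label{lem:hidden}
(a) With probability at least $1-e^{-\sqrt H}$, some index is held by the whole group.

(b) Let $F:J\to[0,1]$ be independent of the indices held by $i$. With probability at least $1-\lambda^{1/3}$, every index $h$ that she holds satisfies
$\sum_{\omega\in B_{i,h}}F(\omega)\le\pi_i\sum_{\omega\in J}F(\omega)+\lambda^{1/3}D$.
\end{lemma}

\begin{proof}
Part (a) follows from $(1-\lambda^g)^H\le e^{-\sqrt H}$. For (b), the functions $\chi_h=\one_{B_{i,h}}-\pi_i$ are orthogonal under the uniform measure on $J$ and have norm at most $1$. Bessel's inequality gives $\sum_h\langle F,\chi_h\rangle^2\le1$. So at most $\lambda^{-2/3}$ indices violate the inequality, and she holds one of them with probability at most $\lambda^{1/3}$.
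\end{proof}

\section{The competitive ratio of supply-based static pricing}\label{sec:supply}

This section proves that Theorem~\ref{thm:cdhw} cannot be improved for any $k$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and $\epsilon>0$, there is an instance with XOS buyers and exactly $k$ copies of each item that has both of the following properties.
\begin{enumerate}
\item[(a)] Every supply-based pricing, monotone or not, has expected welfare at most $(\rho_k+\epsilon)\prophet$ in some fixed order.
\item[(b)] There is a single distribution over fixed orders under which every monotone supply-based pricing has expected welfare at most $(\rho_k+\epsilon)\prophet$.
\end{enumerate}
\end{theorem}

By averaging, part (b) gives a bad fixed order for every randomized monotone pricing. Combining the two theorems gives the following.

\begin{corollary}
For XOS buyers and every $k\ge1$, deterministic supply-based pricing and randomized monotone supply-based pricing both have competitive ratio exactly $\rho_k$, against either benchmark.
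\end{corollary}

We first describe a bipartite graph and an arrival order in phases (Section~\ref{sec:phases}). We then show how buyers can be steered within a phase (Section~\ref{sec:steer}). Section~\ref{sec:instance} turns the graph into an XOS instance, and Section~\ref{sec:finish} completes the proof.

\subsection{Labels, types and phases}\label{sec:phases}

Fix $\delta\in(0,1/2)$ and an integer $Y$ with $e^{-Y}\le\delta$. For a large integer $L$, set
\[
T=L^5,\quad a=L^4,\quad r=2L^3,\quad b=a+r,\quad N=\binom Ta,\quad \Lambda=k\binom Tb .
\]
We write $o_L(1)$ for terms that vanish as $L\to\infty$ with $k$ and $\delta$ fixed.

A {\em label} is an $a$-subset $z$ of $[T]$, and a {\em type} is a $b$-subset $x$. Each type has $kN$ {\em main buyers}, whose {\em neighbors} are the labels $z\subseteq x$. There are $N$ labels and $N\Lambda$ main buyers. Spreading every buyer evenly over her neighbors puts load $\Lambda$ on each label. By integrality of bipartite matching, we can give each buyer a neighboring {\em home} label so that each label is home to exactly $\Lambda$ buyers.

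We run $YL$ phases, starting from $R=[T]$. A label or type is {\em alive} if it is contained in $R$. Each phase draws $t$ uniformly from $R$. The alive labels containing $t$ are {\em dropped}, and the buyers of alive types containing $t$ are the {\em buyers of the phase}. Then $t$ is removed from $R$. A buyer whose type is still alive has no dropped neighbor.

If $|R|=d$ at the start of a phase, the phase has $P=kN\binom{d-1}{b-1}$ buyers and drops $N'=\binom{d-1}{a-1}$ labels. Uniformly over the phases,
\begin{equation}\label{eq:sizes}
\frac{P}{\Lambda N'}=\frac ba\prod_{l=d+1}^{T}\frac{l-b}{l-a}=1+o_L(1),
\qquad
\frac{N'}{\binom da}=\frac ad=\frac{1+o_L(1)}{L}.
\end{equation}

Suppose that in each phase some of its buyers are {\em counted}, each at one of her neighbors, and that $t$ is drawn independently of the earlier counts. Let $\Delta_z$ be the number counted at $z$ in a given phase, and let $y_z$ be the total over all phases. For a concave, nondecreasing, $1$-Lipschitz function $\varphi:[0,\infty)\to[0,1]$, define
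\[
\Phi=\frac1N\Big(\sum_{z\text{ dropped in some phase}}\varphi(y_z/\Lambda)\;+\;\#\{\text{labels alive at the end}\}\Big).
\]

\begin{lemma}\label{lem:account}
Suppose that every phase satisfies
\begin{equation}\label{eq:phase}
\E\Big[\sum_{z\text{ dropped in the phase}}\min\{1,\Delta_z/\Lambda\}\Big]\le2\delta N'.
\end{equation}
Then $\E[\Phi]\le\int_0^\infty e^{-y}\varphi(y)\,dy+4\delta$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
Let $\bar y_i$ be the average count over the labels alive after $i$ phases. In phase $i+1$, every alive label is dropped with the same probability. Hence the earlier counts have expected average $\E[\bar y_i]$, both over the labels dropped and over the labels that stay alive. The phase adds at most $P/(\binom da-N')=(1+o_L(1))\Lambda/L$ to the average over the latter. Therefore $\E[\bar y_i]\le(1+o_L(1))\,i\Lambda/L$.

We have $\varphi(y+\Delta)\le\varphi(y)+\min\{1,\Delta\}$. By Jensen's inequality and \eqref{eq:phase}, the expected average of $\varphi(y_z/\Lambda)$ over the labels dropped in phase $i+1$ is at most $\varphi(i/L)+2\delta+o_L(1)$. By \eqref{eq:sizes}, these labels form a fraction $(1+o_L(1))e^{-i/L}/L$ of all labels, and a fraction $e^{-Y}+o_L(1)$ stay alive to the end. Summing over $i$ gives a Riemann sum for $\int_0^Ye^{-y}\varphi(y)\,dy$ plus at most $3\delta+o_L(1)$.
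\end{proof}

\subsection{Steering buyers away from the dropped labels}\label{sec:steer}

Our first lemma says that an assignment of types to labels with bounded congestion can be rearranged so that it discards all elements about equally often. Its proof is in Appendix~\ref{app:couple}.

\begin{lemma}\label{lem:couple}
Let $\bx$ be a uniform $b$-subset of a $d$-element set $R$. Let $\bz\subseteq\bx$ be a random $a$-subset with $\pr[\bz=z]\le e^B/\binom da$ for all $z$, where $r=b-a$ is even and positive. There is a coupling with the same marginals and with $\bz\subseteq\bx$ such that, for $\bt$ uniform in $\bx\setminus\bz$ and $\theta=\sqrt{2dB}/r$:
\begin{enumerate}
\item[(i)] $(\bx,\bt)$ is within total variation distance $\theta$ of $(\bx,\text{a uniform element of }\bx)$;
\item[(ii)] $(\bz,\bt)$ is within total variation distance $\theta$ of $(\bz,\text{a uniform element of }R\setminus\bz)$.
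\end{enumerate}
\end{lemma}

We use it to study minimum-cost assignments. Fix a phase. Give every alive label between $2\Lambda/L$ and $C\Lambda$ unit-capacity {\em slots}, where $C$ does not depend on $L$. Give all slots distinct costs, before $t$ is drawn. Let $h_t$ be a minimum-cost assignment of all buyers of the phase to slots of neighboring labels. Such an assignment exists for large $L$, because spreading each buyer evenly over her neighbors that avoid $t$ gives load $P/\binom{d-1}{a}\le2\Lambda/L$. By integrality, $h_t$ is also optimal among fractional assignments.

\begin{lemma}\label{lem:assign}
For all sufficiently large $L$ and every choice of slots and costs, the expected number of buyers that $h_t$ assigns to dropped labels is at most $L^{-1/3}P$.
\end{lemma}

\begin{proof}
We compare $h_t$ with a baseline that does not depend on $t$. Give every alive type mass $P/\binom db$, and take a minimum-cost fractional assignment of this mass to neighboring slots. It exists because even spreading gives load $P/\binom da\le2\Lambda/L$. Let $w(s)\le1$ be the load of slot $s$ and $W(z)$ the load of label $z$.

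Dividing by $P$, we may view the baseline as a random pair $\bz\subseteq\bx$ with $\bx$ uniform. By \eqref{eq:sizes}, Lemma~\ref{lem:couple} applies with $e^B=O(CL)$, so $\theta=O(\sqrt{\log(CL)/L})$. Let $\Gamma$ be the resulting law of $(\bx,\bz,\bt)$; we use the same letter for its marginals. Send mass $P\,\Gamma(x,z)$ from type $x$ to label $z$, split among the slots of $z$ in proportion to $w$. This assignment $g$ has the same slot loads as the baseline, so it also has minimum cost.

\medskip\noindent{\em Step 1: most buyers of the phase fit inside the baseline.}
Put $F_t(x,z)=dP\,\Gamma(x,z,t)$. It is supported on pairs with $t\in x\setminus z$, and its total mass has expectation $P$ over $t$. If the two laws in (i) were equal, its row sums would be $dP/(b\binom db)=kN$, the number of buyers of a type. Hence (i) gives
\[
\E_t\sum_x\Big(\sum_zF_t(x,z)-kN\Big)^+\le\theta P .
\]
If the two laws in (ii) were equal, its column sums would be $W(z)\,d/(d-a)$ for $z\not\ni t$. Hence (ii) gives
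\[
\E_t\sum_z\Big(\sum_xF_t(x,z)-W(z)\Big)^+\le(\theta+a/d)P .
\]
Decrease $F_t$ until both kinds of excess vanish, and split it among slots in proportion to $w$. We obtain a partial fractional assignment $f_t$ of the buyers of the phase. Its slot loads satisfy $f_t(s)\le w(s)$, and its support lies in that of $g$. The mass $\Xi_t$ that it leaves unassigned satisfies $\E[\Xi_t]\le(2\theta+a/d)P$.

\medskip\noindent{\em Step 2: $\sum_s(h_t(s)-w(s))^+\le\Xi_t$.}
View $h_t-f_t$ as a flow between types and slots. Edges with $h_t>f_t$ point to the slot, and edges with $h_t<f_t$ point to the type. Decompose this flow into cycles and paths. Each path ends at a slot, and starts either at a type or at a slot $s'$ with $h_t(s')<f_t(s')$. The paths that start at types have total mass $\Xi_t$.

Suppose a path runs from a slot $s'$ to a slot $s$ with $h_t(s)>w(s)$. Then $w(s)<1$ and $h_t(s')<1$. We can add a small multiple of the path to $g$, because each edge that it decreases has $f_t>0$ and hence $g>0$. This moves load from $s'$ to $s$, so $s$ costs at least as much as $s'$. We can also subtract a small multiple of the path from $h_t$. This moves load from $s$ to $s'$, so $s'$ costs at least as much as $s$. Costs are distinct, so this is a contradiction. Thus a slot with $h_t(s)>w(s)$ receives its whole net inflow $h_t(s)-f_t(s)\ge h_t(s)-w(s)$ from types, which proves the claim.

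\medskip
It follows that $h_t$ assigns at most $\sum_{z\ni t}W(z)+\Xi_t$ buyers to dropped labels. This has expectation at most $(2\theta+2a/d)P$, which is at most $L^{-1/3}P$ for large $L$.
\end{proof}

An adversary who knows the prices can realize $h_t$ exactly. In a {\em list market}, each label has a list of at most $C\Lambda$ offers from a totally ordered set, and no two labels share an offer. The lists need not be monotone. A label displays its first unsold offer, and it is {\em exhausted} if it has none. An arriving buyer takes the best offer displayed by her neighbors.

\begin{lemma}\label{lem:list}
Let $L$ be sufficiently large. For every list market and every $\varphi$ as above, there are choices of $t$ in the phases and a sequence of main buyers with the following properties.
\begin{enumerate}
\item[(i)] Every buyer in the sequence takes an offer.
\item[(ii)] Afterwards, every other main buyer has only exhausted neighbors or only alive neighbors.
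\item[(iii)] If $y_z$ is the number of offers taken from $z$, then $\Phi\le\int_0^\infty e^{-y}\varphi(y)\,dy+4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of a phase, create a slot for each unsold offer of an alive label. Make a dry run that repeatedly deletes the best offer displayed by any alive label. Let the cost of a slot be the step at which it is deleted. Add $\Lambda$ dummy slots to each alive label, with distinct costs above all the others.

Draw $t$ and compute $h_t$. Send the buyers assigned to real slots in increasing order of cost, and omit the rest. We claim that each buyer takes her assigned slot. By optimality of $h_t$, every cheaper slot of a neighbor is assigned. By induction, all those slots have been sold and no costlier slot has. Her neighbors therefore display the same offers as they did in the dry run just before her slot was deleted, and her slot was the best one then.

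For the same reason, an omitted buyer has only exhausted neighbors at the end of her phase. This proves (i) and (ii). Lemma~\ref{lem:assign} and \eqref{eq:sizes} give \eqref{eq:phase}. Lemma~\ref{lem:account} then gives (iii) in expectation, and hence for some choices of $t$.
\end{proof}

\subsection{The hard instance}\label{sec:instance}

Let $q=k/\Lambda$, and take $L$ large enough that $q\le\delta$. Let $H$ be a further integer. From here on, $o(1)$ refers to $H\to\infty$ with all other parameters fixed.

For each label $z$, apply the construction of Lemma~\ref{lem:hidden} to the $\Lambda$ buyers whose home is $z$, with $\Omega$ the family of all $k$-subsets of them. Thus $\pi_i=q$. The resulting set $J_z$ is a block of $D=\binom\Lambda k^H$ items, each with $k$ copies. In total there are $m=ND$ items.

Let $V$ be uniform on $[1,1+\delta]$. A {\em random clause of density $q'$ on $J_z$} gives each item of $J_z$, independently, a weight distributed as $V$ with probability $q'$. All other weights are zero. The buyers are as follows, with all random choices independent.
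\begin{itemize}
\item Main buyer $i$ has an {\em ordinary clause} for each neighbor $z$, which is a random clause of density $q$ on $J_z$. For each index $h$ that she holds, she also has a {\em hidden clause} with weight $1$ on the subset $B_{i,h}$ of her home block.
\item Each label $z$ has $H$ {\em shifters}. A shifter is an additive buyer given by a random clause of density $q/H$ on $J_z$. Shifters serve only to break ties between labels.
\end{itemize}
If all buyers with home $z$ hold a common index, their hidden clauses use every copy in $J_z$. Lemma~\ref{lem:hidden}(a) therefore gives
\begin{equation}\label{eq:prophet}
\prophet\ge(1-o(1))\,km .
\end{equation}

Our orders begin with $\sigma_z\le H$ shifters of each label $z$, continue with the main buyers, and end with the remaining shifters. A main buyer {\em chooses} the label of a clause that attains her value for the bundle she buys. If she buys nothing, we use her first ordinary clause.

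No weight reaches $2$, so we may cap all prices at $2$. For a schedule $p\in[0,2]^k$, put $p_{k+1}=2$. For a number of sales $c\in\{0,\dots,k\}$, define
\[
s_p(c)=\pr[V>p_{c+1}],\qquad u_p(c)=\E[(V-p_{c+1})^+].
\]
Both are continuous in $p$ and vanish at $c=k$. Direct computation gives
\begin{equation}\label{eq:us}
u_p(c)=(1-p_{c+1})^++\tfrac\delta2\,s_p(c)^2,\qquad u_p(c)\le2s_p(c).
\end{equation}
Let $(Q_pf)(c)=s_p(c)\,(f(c+1)-f(c))$, with value zero at $c=k$. A buyer who shops with a random clause of density $q'$ advances each item's sales count by the Markov kernel $I+q'Q_p$. Define
\[
U_z(y)=\frac1D\sum_{j\in J_z}\Big[\big(I+\tfrac qHQ_{p_j}\big)^{\sigma_z}(I+qQ_{p_j})^y\,u_{p_j}\Big](0),
\]
and define $S_z(y)$ in the same way with $s_{p_j}$ in place of $u_{p_j}$. These functions satisfy
\begin{equation}\label{eq:curves}
\begin{gathered}
U_z(y)\le2S_z(y),\qquad S_z(y)\le\sqrt{2U_z(y)/\delta},\qquad S_z(y+1)\le(1+q)S_z(y),\\
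q\sum_{y'<y}S_z(y')\le\E\big[\min\{k,\Binom(y,q)\}\big].
\end{gathered}
\end{equation}
The first two follow from \eqref{eq:us} and Cauchy--Schwarz. The third follows from $Q_ps_p\le s_p$. In the last, the left side is the expected number of copies of a random item sold to $y$ ordinary clauses.

The next lemma, proved in Appendix~\ref{app:block}, says that a block behaves like a single good.

\begin{lemma}\label{lem:block}
The following holds with probability $1-o(1)$, uniformly over all pricings and all orders of the above form. Suppose a main buyer arrives after $y$ main buyers have chosen her neighbor $z$. Then her best utility from $J_z$ is $qD\,(U_z(y)+o(1))$. If she chooses $z$, she buys $qD\,(S_z(y)+o(1))$ items.
\end{lemma}

For the rest of the section, take
\[
\varphi(y)=\frac1k\,\E\big[\min\{k,\Pois(ky)\}\big].
\]
This function is concave, nondecreasing and $1$-Lipschitz. If $y$ is exponential with mean $1$, then $\pr[\Pois(ky)\ge c]=(k/(k+1))^c$. Hence
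\begin{equation}\label{eq:rho}
\int_0^\infty e^{-y}\varphi(y)\,dy=\frac1k\sum_{c=1}^k\Big(\frac k{k+1}\Big)^c=\rho_k .
\end{equation}
Define $\kappa>0$ by $e^{k/\delta}\sqrt{2\kappa/\delta}=\delta$. It does not depend on $L$ or $H$.

\begin{lemma}\label{lem:welfare}
Suppose that with probability $1-o(1)$ the following holds for every dropped label $z$: either exactly $y_z$ main buyers choose $z$, or more do and $U_z(y_z)<\kappa$. Then the expected welfare is at most $(\E[\Phi]+5\delta+o(1))\,km$.
\end{lemma}

\begin{proof}
Assume this event and the event of Lemma~\ref{lem:block}; their complements contribute $o(km)$. A block that stays alive sells at most $kD$ copies, which is its share of $km\,\Phi$.

Consider a dropped label $z$. Since $q\le1/2$, the variable $\Binom(y,q)$ is stochastically dominated by $\Pois((1+q)qy)$. By \eqref{eq:curves} and concavity, the first $y_z$ buyers who choose $z$ buy at most $kD\,((1+q)\varphi(y_z/\Lambda)+o(1))$ copies.

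If at most $\Lambda/\delta$ further buyers choose $z$, then by \eqref{eq:curves} they buy at most
\[
D\big((1+q)^{\Lambda/\delta}\sqrt{2\kappa/\delta}+o(1)\big)\le D(\delta+o(1))
\]
copies. At most $\delta N$ labels are chosen by more than $\Lambda/\delta$ buyers, and each sells at most $kD$ copies. So the main buyers buy at most $(\Phi+3\delta+o(1))km$ copies in total.

The shifters buy at most $qm\le\delta km$ copies in expectation. Each copy sold yields value at most $1+\delta$, and at most $km$ are sold, which adds a further $\delta km$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

We show that for large $L$, and then large $H$, the welfare in both parts is at most $(\rho_k+10\delta)km$. By \eqref{eq:prophet}, taking $\delta$ small then proves the theorem.

\paragraph{Part (a): arbitrary schedules.} Fix $L$ large enough for Lemma~\ref{lem:list} with $C=2/\kappa$. Suppose that for infinitely many $H$ some pricing exceeds $(\rho_k+10\delta)km$ in every fixed order. Pass to a subsequence along which, for every $z$, the empirical distribution of the schedules in $J_z$ converges weakly to a measure $\nu_z$ on $[0,2]^k$. For $\xi_z\in[0,1]$, take $\sigma_z=\lfloor\xi_zH\rfloor$. Then $U_z(y)$ converges, for each $y$, to
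\[
U_z^*(y)=\int\big[e^{\xi_zqQ_p}(I+qQ_p)^y\,u_p\big](0)\;d\nu_z(p).
\]

We first remove ties. As a function of $\xi_z$, the value $U_z^*(y)$ is entire. It tends to zero as $\xi_z\to+\infty$, because the chain generated by $Q_p$ is eventually absorbed in a state where $s_p=u_p=0$. It therefore takes each positive value at most countably many times. Choosing the $\xi_z$ one label at a time, we can ensure that no positive $U_z^*(y)$ equals $U_{z'}^*(y')$ for any $z'\ne z$ and any $y'$.

Form a list market in which label $z$ offers $U_z^*(0),U_z^*(1),\dots$, stopping just before the first value below $\kappa$. Larger offers are better. By \eqref{eq:curves}, $q\sum_yU_z^*(y)\le2k$, so each list has at most $2\Lambda/\kappa$ entries. Send the sequence given by Lemma~\ref{lem:list}, followed by the other main buyers.

In the list market, each buyer in the sequence takes an offer that is at least $\kappa$. It is strictly larger than the current value $U^*_{z'}$ of every other neighbor, including the exhausted ones. There are finitely many such comparisons, and they do not depend on $H$. By Lemma~\ref{lem:block}, with probability $1-o(1)$ all these buyers choose the same labels in the real market.

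By Lemma~\ref{lem:list}(ii), a later main buyer can choose a dropped label $z$ only if it is exhausted. In that case $U_z^*(y_z)<\kappa$, and so $U_z(y_z)<\kappa$ for large $H$. Lemma~\ref{lem:welfare}, Lemma~\ref{lem:list}(iii) and \eqref{eq:rho} now bound the welfare by $(\rho_k+9\delta+o(1))km$, a contradiction.

\paragraph{Part (b): monotone schedules.} Take $\sigma_z=0$ and draw the phases at random. Send the buyers phase by phase, in index order within a phase, and then send everyone else. This distribution does not depend on the prices.

For a monotone pricing, $u_p(c)$ is nonincreasing in $c$. Hence $U_z$ is nonincreasing, and it falls by at most $2q$ in one step. We also need a lower bound on its decrease. Put $\zeta=\frac{\kappa^2}{32}\,\pr[\Pois(\delta k\kappa/8)\ge k]$, which does not depend on $L$. We claim that for large $L$,
\begin{equation}\label{eq:decrease}
U_z(y)\ge\kappa\quad\Longrightarrow\quad U_z(y+\lceil\delta\Lambda\rceil)\le U_z(y)-\zeta .
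\end{equation}
To see this, follow the chain of a uniformly random item of $J_z$. Since $u_p\le2$, after $y$ steps it has $u_p\ge\kappa/2$ with probability at least $\kappa/4$. While $u_p>\kappa/4$, each step advances the chain with probability at least $q\kappa/8$, by \eqref{eq:us}. At most $k$ advances bring $u_p$ to zero. So in $\lceil\delta\Lambda\rceil$ more steps, $u_p$ falls by at least $\kappa/4$ with conditional probability at least $\pr[\Binom(\lceil\delta\Lambda\rceil,q\kappa/8)\ge k]$. This probability converges to $\pr[\Pois(\delta k\kappa/8)\ge k]$ as $L\to\infty$, which proves \eqref{eq:decrease}.

The {\em offer} of a label is now $U_z(y)$, where $y$ is the number of main buyers who have chosen it. Count a buyer of a phase at the label she chooses if its offer is at least $\kappa$. Offers never rise, so the hypothesis of Lemma~\ref{lem:welfare} holds. It remains to verify \eqref{eq:phase}.

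Condition on the history before a phase, and let $u(z)$ be the offer of $z$ at that time. Give each alive label $\Lambda'=\lceil\Lambda L^{-1/6}\rceil$ slots, with distinct costs such that labels with larger $u(z)$ have cheaper slots. We use the minimum-cost assignment $h_t$ only in the analysis. Call a dropped label {\em full} if $h_t$ uses all its slots. By Lemma~\ref{lem:assign} and \eqref{eq:sizes}, the expected number of full labels is at most $L^{-1/3}P/\Lambda'=o_L(1)N'$.

Call a counted buyer {\em deep} if she chooses a dropped label $z$ that is not full, after at least $\lceil\delta\Lambda\rceil$ others have chosen $z$ in this phase. By \eqref{eq:decrease}, her offer is at most $u(z)-\zeta$. Let $z'$ be her label under $h_t$. Since $z$ has a free slot, optimality of $h_t$ gives $u(z')\ge u(z)$.

On the event of Lemma~\ref{lem:block}, and for large $H$, each buyer chooses an offer within $\zeta/2$ of her best one. So the offer of $z'$ has already fallen by at least $\zeta/2$. This takes at least $\zeta/(4q)=\zeta\Lambda/(4k)$ buyers of this phase, so at most $4kP/(\zeta\Lambda)$ labels can play the role of $z'$. Each has only $\Lambda'$ slots. The number of deep buyers is therefore at most $4kP\Lambda'/(\zeta\Lambda)=o_L(1)\Lambda N'$.

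Finally,
\[
\sum_{z\text{ dropped in the phase}}\min\{1,\Delta_z/\Lambda\}\le\#\{\text{full labels}\}+\frac{\lceil\delta\Lambda\rceil}{\Lambda}N'+\frac{\#\{\text{deep buyers}\}}{\Lambda}.
\]
The left side never exceeds $N'$, so its expectation is at most $(\delta+o_L(1)+o(1))N'$. This gives \eqref{eq:phase}. Lemmas~\ref{lem:account} and~\ref{lem:welfare} and \eqref{eq:rho} bound the welfare by $(\rho_k+9\delta+o(1))km$, uniformly over monotone pricings. \qed

\section{The competitive ratio of dynamic item pricing}\label{sec:dynamic}

We now show that dynamic item prices are as powerful in the worst case as arbitrary online allocation.

\begin{theorem}\label{thm:dynamic}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] Given an instance and an ex-ante solution $(S_i)$, there is a deterministic dynamic item pricing with expected welfare at least $\gamma_k^*\sum_i\E[v_i(S_i)]$ under every adaptive order. The price of an item depends only on its own remaining supply and on the set of buyers still to come.
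\item[(b)] For every $\epsilon>0$, there is an instance with XOS buyers, $k$ copies of each item and a known fixed order, on which every online mechanism has expected welfare at most $(\gamma_k^*+\epsilon)\prophet$.
\end{enumerate}
Hence dynamic item pricing and online allocation both have competitive ratio exactly $\gamma_k^*$, against either benchmark.
\end{theorem}

We start with one item, for which buyer $i$ is active with probability $\pi_i$ and then has value $w_i\ge0$. For a function $f$ of the remaining supply with $f(0)=0$, define $(\T_if)(0)=0$ and
\[
(\T_if)(c)=f(c)+\pi_i\big(w_i-f(c)+f(c-1)\big)^+\qquad(c\ge1).
\]
The optimal online welfare for the order $i_1,\dots,i_l$ with $c$ copies is $(\T_{i_1}\cdots\T_{i_l}0)(c)$. Let $G(A,c)$ be this value when the buyers in $A$ arrive in increasing order of $w_i$, with ties broken by index.

\begin{lemma}\label{lem:exchange}
The function $G(A,\cdot)$ is nondecreasing, and $G(A,\cdot)\le\T_iG(A\setminus\{i\},\cdot)$ for every $i\in A$.
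\end{lemma}

\begin{proof}
The function $\T_if$ is a convex combination of $f$ and $c\mapsto\max\{f(c),w_i+f(c-1)\}$. So $\T_i$ is monotone in $f$. If $f$ is concave and nondecreasing, the increments of the maximum are obtained by inserting $w_i$ into the sorted increments of $f$. So $\T_if$ is also concave and nondecreasing.

Let $w_1\le w_2$, and let $f$ be a concave terminal reward. A seller who sees in advance which of the two buyers are active does best to consider them in decreasing order of value, accepting each whose value exceeds the current increment of $f$. This rule can be run online if buyer $2$ comes first. Hence $\T_1\T_2f\le\T_2\T_1f$. Moving $i$ to the front of the increasing order by adjacent swaps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(a)]
Let $\pi_{ij}=\pr[j\in S_i]$ and $w_{ij}=\E[a_j^{v_i,S_i}\mid j\in S_i]$, with $w_{ij}=0$ if $\pi_{ij}=0$. Let $G_j$ be the function above for these parameters. Suppose $A$ is the set of buyers not yet served and $c_j$ copies of item $j$ remain. When $i\in A$ arrives, put $A'=A\setminus\{i\}$ and post
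\[
p_j=G_j(A',c_j)-G_j(A',c_j-1)\ge0
\]
for each available item.

The valuation $v_i$ is independent of the history. The buyer could draw $S_i$ and buy those available items of $S_i$ with $a_j^{v_i,S_i}>p_j$. By Jensen's inequality and Lemma~\ref{lem:exchange}, her expected utility is at least
\[
\sum_{j:\,c_j\ge1}\pi_{ij}(w_{ij}-p_j)^+\ \ge\ \sum_j\big(G_j(A,c_j)-G_j(A',c_j)\big).
\]
Whatever she buys, she pays exactly $\sum_j(G_j(A',c_j)-G_j(A',c_j'))$, where $c'$ is the new supply. Her expected value is thus at least the expected decrease of the potential $\sum_jG_j(A,c_j)$. The potential ends at zero, so the expected welfare is at least
\[
\sum_jG_j([n],k_j)\ \ge\ \sum_j\gamma^*_{k_j}\sum_i\pi_{ij}w_{ij}\ \ge\ \gamma_k^*\sum_i\E[v_i(S_i)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(b)]
Take a single-item instance with order $1,\dots,n$ and ratio below $\gamma_k^*+\epsilon/2$. By scaling and continuity, assume that $w_i\le1$ and that the $\pi_i$ are rational. Since $\sum_i\pi_i\le k$, there is a multiset $\Omega$ of subsets of $[n]$, each of size at most $k$, in which $i$ has frequency $\pi_i$.

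Use the item set $J=\Omega^H$ of Lemma~\ref{lem:hidden}. For each index $h$ that buyer $i$ holds, give her a clause with weight $w_i$ on $B_{i,h}$. Lemma~\ref{lem:hidden}(a) gives $\prophet\ge(1-o(1))D\sum_i\pi_iw_i$.

Let $f_i=\T_i\cdots\T_n0$ and $f_{n+1}=0$. Consider any online mechanism, and let $c_\omega$ and $c'_\omega$ be the supply of item $\omega$ before and after buyer $i$. Put $F(\omega)=(w_i-f_{i+1}(c_\omega)+f_{i+1}(c_\omega-1))^+$ if $c_\omega\ge1$, and $F(\omega)=0$ otherwise. If her value for her bundle is attained by clause $h$, then that value is at most
\[
\sum_\omega\big(f_{i+1}(c_\omega)-f_{i+1}(c'_\omega)\big)+\sum_{\omega\in B_{i,h}}F(\omega).
\]
If she holds no index, the same bound holds with the second sum omitted. By Lemma~\ref{lem:hidden}(b), given the history, the second sum has expectation at most
\[
\pi_i\sum_\omega F(\omega)+o(D)=\sum_\omega\big(f_i(c_\omega)-f_{i+1}(c_\omega)\big)+o(D).
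\]
Summing over $i$, the bounds telescope to $Df_1(k)+o(D)$. For large $H$, this is at most $(\gamma_k^*+\epsilon)\prophet$.
\end{proof}

\section{Unit-demand buyers with a fixed tie-breaking rule}\label{sec:unit}

In this section, all buyers break ties by one common ranking of the items. They also follow a common convention on whether to buy at zero utility.

\begin{theorem}\label{thm:unit}
For every $k\ge1$ and $\epsilon>0$, there is a deterministic instance with $k$ copies of each item and unit-demand buyers with values in $\{0,1\}$, such that every supply-based pricing obtains at most a $1-1/e+\epsilon$ fraction of the optimal welfare in some order.
\end{theorem}

\begin{proof}
Give each label of Section~\ref{sec:phases} a block of $\Lambda/k$ items. A main buyer has value $1$ for each item in a neighboring block. Serving all buyers at home gives the optimal welfare $N\Lambda$.

Every sale from a block takes its cheapest available item, with ties broken by the ranking. So the block sells its copies in a predetermined sequence, until none is acceptable. Record each copy by its price and the rank of its item. This is a list market with $C=1$.

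Apply Lemma~\ref{lem:list} with $\varphi(y)=\min\{y,1\}$, and send the remaining buyers last. They buy nothing from dropped labels. The welfare is therefore at most $N\Lambda\Phi\le(1-1/e+4\delta)N\Lambda$. Take $\delta\le\epsilon/4$.
\end{proof}

By Theorem~\ref{thm:cdhw}, this bound is tight as $k\to\infty$. It also shows that the assumption of no ties cannot be removed from the unit-demand guarantees of \citet{Huang} for deterministic prices.

In max-min greedy matching \cite{EFF}, a designer ranks one side of a bipartite graph that has a perfect matching. The other side then arrives in adversarial order, and each arrival takes its best-ranked free neighbor. Every ranking is induced by distinct prices in $(0,1)$, so the case $k=1$ gives the following.

\begin{corollary}
The worst-case ratio of max-min greedy matching is at most $1-1/e$.
\end{corollary}

\appendix

\section{Deferred proofs from Section~\ref{sec:supply}}

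\subsection{Proof of Lemma~\ref{lem:couple}}\label{app:couple}

Write $\Ent$ for Shannon entropy, with natural logarithms. We first prove an inequality for pairs. Let $(\tau,\tau')$ be an exchangeable pair of distinct elements of an $l$-element set. Let $\mu$ be their common law and $\alpha=\log l-\Ent(\mu)\ge0$. We claim that
\begin{equation}\label{eq:pair}
\log(l-1)-\Ent(\tau'\mid\tau)\ \ge\ \Big(1+\frac1{l-1}\Big)\alpha .
\end{equation}
Compare the conditional law of $\tau'$ with $\mu$ conditioned to avoid $\tau$. Gibbs' inequality and Jensen's inequality give
\[
\Ent(\tau'\mid\tau)\le\Ent(\mu)+\E\big[\log(1-\mu(\tau))\big]\le\Ent(\mu)+\log\big(1-\E[\mu(\tau)]\big).
\]
Also $\E[\mu(\tau)]\ge e^{-\Ent(\mu)}=e^\alpha/l$. So the left side of \eqref{eq:pair} is at least
\[
\alpha-\log\Big(1-\frac{e^\alpha-1}{l-1}\Big)\ \ge\ \alpha+\frac{\alpha}{l-1},
\]
which proves the claim.

Now consider random chains $A_0\subset A_1\subset\dots\subset A_r\subseteq R$ with $|A_i|=a+i$, where $A_0$ has the law of $\bz$ and $A_r$ has the law of $\bx$. Such chains exist by hypothesis. Take one of maximum entropy, and let $\tau_i$ be the element added at step $i$. This chain has two properties.
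\begin{itemize}
\item It is Markov. Otherwise the Markov chain with the same laws of consecutive pairs would have larger entropy.
\item Given $(A_0,A_r)$, the order of $\tau_1,\dots,\tau_r$ is uniform. Otherwise shuffling them would increase the entropy.
\end{itemize}
Define the nonnegative quantities
\begin{gather*}
\psi_i=\log\binom d{a+i}-\Ent(A_i),\qquad
\alpha_i=\log(d-a-i)-\Ent(\tau_{i+1}\mid A_i),\\
\beta_i=\log(a+i+1)-\Ent(\tau_{i+1}\mid A_{i+1}).
\end{gather*}
Expanding $\Ent(A_i,A_{i+1})$ in both orders gives $\psi_{i+1}-\psi_i=\alpha_i-\beta_i$.

Given $A_i$, the pair $(\tau_{i+1},\tau_{i+2})$ is exchangeable. By the Markov property, $\Ent(\tau_{i+2}\mid A_{i+1})=\Ent(\tau_{i+2}\mid A_i,\tau_{i+1})$. Applying \eqref{eq:pair} for each value of $A_i$ and averaging gives $\alpha_{i+1}\ge(1+1/d)\alpha_i$. The reversed chain is also Markov, and the same argument given $A_{i+2}$ yields $\beta_i\ge(1+1/d)\beta_{i+1}$. Hence, for $0\le i\le r-2$,
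\[
\psi_{i+2}-2\psi_{i+1}+\psi_i=(\alpha_{i+1}-\alpha_i)+(\beta_i-\beta_{i+1})\ \ge\ \frac{\alpha_i+\beta_{i+1}}d\ \ge\ \frac{\alpha_0+\beta_{r-1}}d .
\]
This lower bound on second differences implies
\[
\psi_0+\psi_r-2\psi_{r/2}\ \ge\ \frac{r^2}{4}\cdot\frac{\alpha_0+\beta_{r-1}}{d}.
\]
We have $\psi_0\le B$, $\psi_r=0$ and $\psi_{r/2}\ge0$. Therefore $\alpha_0+\beta_{r-1}\le4dB/r^2$.

Take $(\bx,\bz)=(A_r,A_0)$. Then $(\bx,\bt)$ has the law of $(A_r,\tau_r)$, and $(\bz,\bt)$ has the law of $(A_0,\tau_1)$. The relative entropies between the two laws in (i) and between the two laws in (ii) are exactly $\beta_{r-1}$ and $\alpha_0$. Pinsker's inequality bounds both distances by $\sqrt{2dB}/r$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

A buyer's optimal bundle is also optimal for the clause that attains its value. If that clause is ordinary, then almost surely she buys exactly the items whose weight exceeds their price. If it is hidden, she buys only items priced at most $1$.

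Fix a label $z$ and a sequence of $y$ distinct main buyers who neighbor it. Consider the {\em virtual} process in which, after the initial shifters, each of these buyers shops in $J_z$ with her ordinary clause. The items evolve independently in this process. By Chebyshev's inequality, the following statements hold with probability $1-o(1)$, with error terms that do not depend on the prices.
\begin{itemize}
\item The averages of $u_{p_j}$ and $s_{p_j}$ over $J_z$, at the virtual sales counts, are $U_z(y)+o(1)$ and $S_z(y)+o(1)$.
\item Any further neighboring buyer would get utility $qDU_z(y)+o(D)$ from her ordinary clause, and would buy $qDS_z(y)+o(D)$ items with it.
\end{itemize}
The number of labels and sequences does not depend on $H$. So with probability $1-o(1)$ these statements hold for all of them at once.

Next consider a main buyer arriving in the real process. For an item $j$ of her home block, let $F(j)=(1-\text{current price of }j)^+$. This function is independent of the indices she holds. By Lemma~\ref{lem:hidden}(b) and a union bound, with probability $1-o(1)$ every hidden clause of every main buyer offers utility at most $qD\avg(F)+o(D)$, where $\avg$ is the average over the block.

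Assume both events. We show by induction over the arrivals that the real sales counts of each block differ on only $o(D)$ items from the virtual counts generated by the buyers who chose it. Suppose this holds when a buyer arrives. Then her ordinary clause for $z$ gives utility $qDU_z(y)+o(D)$ and buys $qDS_z(y)+o(D)$ items.

If $z$ is her home, then by \eqref{eq:us} this utility equals
\[
qD\Big(\avg(F)+\frac\delta2\avg(s^2)\Big)+o(D),
\]
where $s$ is evaluated at the real sales counts. So no hidden clause beats it by more than $o(D)$. This proves the statement about her utility.

Suppose she uses an ordinary clause. Then the statement about her purchase holds. Items with equal real and virtual counts move together, so the induction continues.

Suppose instead that she uses a hidden clause. Comparing the two utilities gives $\avg(s^2)=o(1)$, and hence $S_z(y)=o(1)$. Items priced at most $1$ have $s=1$, so she buys only $o(D)$ items. Her virtual purchase also has size $o(D)$. The statement about her purchase holds again, and so does the induction hypothesis.

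The number of main buyers does not depend on $H$, so the accumulated errors remain $o(D)$. \qed

\end{document}
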